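\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\mor}{\mathrm{mor}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mf}{\mathcal{M}_f}
\newcommand{\Lb}{\overline{\mathcal{L}}}
\newcommand{\Wb}{\overline{W}^u}
\newcommand{\Ch}{\mathrm{C}_{\bullet}}
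\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Transport functions without transversality]{Transport functions without transversality and the group generated by a flow category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that continuous functors from the flow category of a Morse function to a topological group $G$ classify principal $G$-bundles, for every group and every gradient flow. No transversality is assumed. The space of these transport functions is a model for a space of maps into $BG$. We deduce that the topological group generated by the flow category is a model for the based loop space, even when the classifying space of the flow category has the wrong homotopy type. For flows with degenerate rest points we determine the groups for which every transport function is a holonomy, and we give a counterexample to the classification on the $3$-sphere. Finally, we remove the hypothesis on compatible sections from Stegemeyer's theorem on Morse homology with differential graded coefficients.
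\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A Morse function $f$ on a closed Riemannian manifold $M$ determines a topological category $\Mf$, the \emph{flow category} of Cohen, Jones and Segal \cite{CJS95}. Its objects are the critical points, and its morphism spaces are the compact spaces $\Lb(x,y)$ of broken gradient flow lines. What this category remembers about $M$ is well understood when the moduli spaces are regular. For Morse--Smale data, Fourel \cite{Fou26} identifies $\Mf$ with the exit path $\infty$-category of the stratification by stable manifolds. Calle and Liu \cite{CL26} prove that $B\Mf\simeq M$ if all moduli spaces are locally contractible. They also construct a Morse function and a metric on $\Sph^2\times\Sph^1$ for which $B\Mf$ is not weakly equivalent to the manifold. For real-analytic data, Kirwan and Nanda \cite{KN26} avoid the moduli spaces and recover the simple homotopy type from a different category, built from isolating blocks.

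This article concerns the representations of $\Mf$. Given a topological group $G$, a \emph{transport function} is a family of continuous maps $\Phi\colon\Lb(x,y)\to G$ with
$$\Phi(u\circ v)=\Phi(u)\cdot\Phi(v)$$
for all composable $u,v$. Transport functions form a space $\mathrm{T}(\Mf,G)$ in the compact-open topology, and paths in this space are called \emph{isotopies}. The group $G^{\Crit(f)}$ acts by $(r\cdot\Phi)(u)=r_x\Phi(u)r_y^{-1}$ for $u\in\Lb(x,y)$. Completing a construction of Voigt \cite{Voi14}, Stegemeyer \cite[Theorem A]{Ste26} shows that isotopy classes of transport functions correspond to isomorphism classes of principal $G$-bundles, provided that the flow is Morse--Smale and $G$ is metrizable and path-connected. His proof uses collars in the moduli spaces.

In view of the example of Calle and Liu one might expect some regularity of the moduli spaces to be necessary. We show that none is. By a \emph{flow connection} on a principal bundle we mean a continuous rule for parallel transport along segments of broken flow lines. Its \emph{holonomy} along the morphisms of $\Mf$ is a transport function.

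\begin{TheoremA}[Proposition \ref{prop_connections} and Theorems \ref{thm_reconstruction}, \ref{thm_classification}, \ref{thm_space}]
Let $f$ be a Morse function on a closed manifold $M$ with an arbitrary Riemannian metric, and let $G$ be an arbitrary topological group.
\begin{enumerate}
\item Every principal $G$-bundle over $M$ has a flow connection. Every transport function $\Phi$ is the holonomy of a flow connection on a principal bundle $E_\Phi$, which is unique up to isomorphism.
\item We have $E_\Phi\cong E_\Psi$ if and only if $\Phi$ is isotopic to $r\cdot\Psi$ for some $r\in G^{\Crit(f)}$. If $G$ is path-connected, isotopy classes of transport functions thus correspond bijectively to isomorphism classes of bundles.
\item The space $\mathrm{T}(\Mf,G)$ is weakly equivalent to $\Map\big((M,\Crit(f)),(BG,*)\big)$. Its homotopy quotient by $G^{\Crit(f)}$ is weakly equivalent to $\Map(M,BG)$.
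\end{enumerate}
\end{TheoremA}

The first two parts extend to Morse--Bott functions, again without transversality, once a bundle over the critical set is made part of the data. Transversality can be dropped because a transport function trivializes the bundle along each unstable sphere. To continue the bundle across a critical level we only need a tubular neighborhood of that sphere. How it meets the stable spheres is irrelevant.

Since $G$ is arbitrary, we may apply Theorem A to the universal transport function. This gives a form of the Cohen--Jones--Segal theorem that holds for all Morse functions, including the example of \cite{CL26}.

\begin{TheoremB}[Theorem \ref{thm_loop}]
Let $f$ be a Morse function on a closed connected manifold $M$ with an arbitrary Riemannian metric. Let $\GG$ be the Hausdorff topological group generated by the morphisms of $\Mf$, with a spanning tree of flow lines set equal to the identity. Then there is a principal $\GG$-bundle over $M$ with contractible total space. In particular $B\GG\simeq M$ and $\GG\simeq\Omega M$.
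\end{TheoremB}

One may next ask whether nondegeneracy can be dropped as well. The answer depends on the group. We say that $G$ has the \emph{extension property} if every continuous map from a closed subset of a finite-dimensional compact metric space to $G$ extends to a neighborhood. By the Kuratowski--Dugundji theorem \cite{Dug58} all locally contractible metrizable groups have this property, in particular all Lie groups.

\begin{TheoremC}[Theorems \ref{thm_iff} and \ref{thm_counterexample}]\leavevmode
\begin{enumerate}
\item If $G$ has the extension property, then Theorem A holds for every smooth function with isolated critical points and every gradient-like vector field.
\item A group $G$ has the extension property if and only if, for every gradient-like flow with finitely many rest points on a finite-dimensional compact metric space, every $G$-valued transport function is a holonomy.
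\item There are a smooth function on $\Sph^3$ with three critical points, a smooth gradient-like vector field and a path-connected metrizable abelian group $G$ such that all principal $G$-bundles over $\Sph^3$ are trivial, but not all transport functions are isotopic.
\end{enumerate}
\end{TheoremC}

Finally we return to Morse--Smale data. Following Barraud, Damian, Humili\`ere and Oancea \cite{BDHO25}, Stegemeyer associates a Morse complex $\Ch(M;(\Phi,\mathcal{F}_\bullet))$ to a transport function and a DG module $\mathcal{F}_\bullet$ over $\Ch(G)$. He shows that it computes the homology of associated bundles whenever certain \emph{compatible sections} exist \cite[Theorem B]{Ste26}, and he constructs these sections for smooth bundles. Isotopy invariance is proved there over $\mathbb{Z}_2$. Independence of the Morse data is left open, and maps in the base are only sketched \cite[Sections 4.1 and 7]{Ste26}.

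\begin{TheoremD}[Theorems \ref{thm_associated} and \ref{thm_invariance}]
Fix enhanced Morse data, any topological group $G$ and any commutative unital coefficient ring.
\begin{enumerate}
\item Every transport function $\Phi$ admits compatible sections in $E_\Phi$. For every right $G$-space $F$ there is a quasi-isomorphism $\Ch(M;(\Phi,\Ch(F)))\to\Ch(F\times_G E_\Phi)$.
\item The chain homotopy type of $\Ch(M;(\Phi,\mathcal{F}_\bullet))$ depends only on $\mathcal{F}_\bullet$ and the isomorphism class of $E_\Phi$. Up to chain homotopy the complex is functorial for all continuous maps of principal bundles.
\end{enumerate}
\end{TheoremD}

Our construction of $E_\Phi$ does not use the cocycles of \cite{Ste26}. However, any bundle in which $\Phi$ has compatible sections is isomorphic to $E_\Phi$, so Theorem D contains \cite[Theorem B]{Ste26}.

Recovering a bundle from its holonomy is a classical idea, see Milnor \cite{Mil56a} and Barrett \cite{Bar91}, and Milnor's loop group enters the proof of Theorem B. A related group built from geodesics is studied in \cite{BCGK26}. Huebschmann \cite{Hue95} models spaces of maps into $BG$ by homomorphisms out of Kan's loop group. In the Morse--Smale case, Theorems A(3) and B are what Fourel's theorem would lead one to expect. We do not use that theorem.

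\medskip
The article is organized as follows. Section \ref{sec_prelim} sets up gradient-like flows and proves a patching lemma for principal bundles. Section \ref{sec_transport} contains the proof of Theorem A. The group generated by the flow category is studied in Section \ref{sec_group}, and degenerate critical points in Section \ref{sec_degenerate}. Section \ref{sec_dg} treats Morse homology with differential graded coefficients.

\section{Preliminaries}\label{sec_prelim}

\subsection{Gradient-like flows and their flow categories}

We need a class of flows that is closed under products with parameter spaces, so we allow non-isolated rest points from the start.

\begin{definition}
A \emph{gradient-like system} consists of a compact metric space $M$, a continuous flow $\varphi^\tau$ on $M$ with set of rest points $K$, and a continuous function $f\colon M\to\RR$ that decreases strictly along non-constant orbits, such that:
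\begin{enumerate}[(G1)]
\item The set $f(K)$ is finite.
\item For every $\epsilon>0$ there is $\delta>0$ such that every orbit segment on which $f$ varies by less than $\delta$ has diameter less than $\epsilon$.
\end{enumerate}
We call $f(p)$ the \emph{height} of $p$.
\end{definition}

\begin{lemma}\label{lemma_examples}
Conditions \textup{(G1)} and \textup{(G2)} hold whenever $K$ is finite. They also hold for the negative gradient flow of a Morse--Bott or real-analytic function on a closed manifold.
\end{lemma}
\begin{proof}
Let $K$ be finite and $\epsilon>0$. Choose disjoint open balls of diameter less than $\epsilon$ around the rest points. Choose $\tau>0$ such that orbit segments of duration at most $2\tau$ have diameter less than $\epsilon$. A segment of diameter at least $\epsilon$ contains a point $p$ outside the balls, and it contains $\varphi^{[0,\tau]}(p)$ or $\varphi^{[-\tau,0]}(p)$. By compactness the variation of $f$ on such pieces has a positive lower bound.

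In the other two cases there are finitely many critical values $c$. Near each level $f^{-1}(c)$ we have $|\nabla f|\geq C|f-c|^\theta$ with $C>0$ and $\theta<1$. One can take $\theta=\frac12$ in the Morse--Bott case, and the analytic case is \L{}ojasiewicz's inequality \cite{Loj84}. The length of an orbit segment is the integral of $|\nabla f|^{-1}$ with respect to height. The integrand is bounded by a fixed integrable function of the height, which gives (G2).
\end{proof}

Fix a gradient-like system and write $f(K)=\{c_0<\dots<c_N\}$. Extrema of $f$ are rest points, so $f(M)\subseteq[c_0,c_N]$ and $f^{-1}(c_0)\subseteq K$. By (G2) every orbit converges to a rest point in both directions.

A \emph{flow path} is a continuous map $\gamma\colon[b,a]\to M$, with $b\leq a$ and $f(\gamma(t))=t$, that maps each component of $\gamma^{-1}(M\setminus K)$ into a single orbit. It \emph{starts} at $\ev_+(\gamma)=\gamma(a)$ and \emph{ends} at $\ev_-(\gamma)=\gamma(b)$. If $\delta$ starts where $\gamma$ ends, we write $\gamma\circ\delta$ for the concatenation. A flow path through a point $p\notin K$ follows the orbit of $p$ in each direction until it stops or reaches a limit point of that orbit.

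We extend flow paths to $[c_0,c_N]$ by constants and give the set $\mathcal{P}$ of all flow paths the topology of uniform convergence. The maps $\ev_\pm$, concatenation, and cutting at a given height are continuous.

\begin{lemma}
The space $\mathcal{P}$ is compact.
\end{lemma}
\begin{proof}
A non-constant flow path consists of at most $N$ pieces, each in the closure of an orbit. So $\mathcal{P}$ is equicontinuous by (G2), and it suffices to show that it is closed.

Let $\gamma_n\to\gamma$ uniformly. The domains converge to an interval $[b,a]$ on which $f(\gamma(t))=t$, and $\gamma$ is constant on either side of it. Suppose that $t\in[b,a]$ and $p=\gamma(t)\notin K$, and choose points $p_n\to p$ on $\gamma_n$. There is $\eta>0$ with $f(\varphi^1(p_n))<t-\eta$ and $f(\varphi^{-1}(p_n))>t+\eta$ for large $n$. The part of $\gamma_n$ at heights in $[t-\eta,t+\eta]$ then lies in $\varphi^{[-1,1]}(p_n)$. Hence $\gamma$ lies in $\varphi^{[-1,1]}(p)$ near $t$.
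\end{proof}

The \emph{flow category} $\Mf$ has object space $K$. Its morphism space $\mor(\Mf)\subseteq\mathcal{P}$ is the compact set of flow paths that start and end in $K$. For Morse functions this is the usual flow category, see \cite[Appendix B]{CL26} for a comparison of topologies.

For $1\leq i\leq N$ choose $a_i\in(c_{i-1},c_i)$ and put $L_i=f^{-1}(a_i)$. Evaluation at $a_i$ is a continuous bijection from the compact space of flow paths with domain $[c_{i-1},c_i]$ onto $L_i$. Its inverse gives a continuous map
$$\ell_i\colon L_i\times[c_{i-1},c_i]\to M .$$
Thus $\ell_i(p,t)$ is the point of height $t$ in the closure of the orbit of $p$. The closed set
$$A_i=\{p\in L_i\mid \ell_i(p,c_i)\in K\}$$
is the $i$-th \emph{unstable link}.

If $Y$ is a compact polyhedron with the trivial flow, then $M\times Y$ is again a gradient-like system. Its rest set, space of flow paths and unstable links are $K\times Y$, $\mathcal{P}\times Y$ and $A_i\times Y$.

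\subsection{Principal bundles and patching}

Let $G$ be a topological group. A \emph{bundle} is a locally trivial principal $G$-bundle, with $G$ acting on the left as in \cite{Ste26}. A continuous equivariant map of bundles over the identity is an isomorphism. We use \emph{homotopy invariance} in the following form \cite[Chapter 4]{Hus66}. If $Y$ is paracompact, every bundle $E$ over $Y\times[0,1]$ is isomorphic to $E|_{Y\times\{0\}}\times[0,1]$ by an isomorphism that is the identity over $Y\times\{0\}$.

\begin{lemma}\label{lemma_descent}
Let $\pi\colon Y'\to Y$ be a continuous surjection of compact Hausdorff spaces. A fiberwise equivariant map between two bundles over $Y$ is continuous if its pullback to $Y'$ is continuous.
\end{lemma}
\begin{proof}
Over a small open set $U\subseteq Y$ the map is given by a function $U\to G$. The map $\pi^{-1}(U)\to U$ is closed and surjective, hence a quotient map.
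\end{proof}

\begin{definition}\label{def_good}
A pair $(L,A)$ of compact metric spaces is \emph{good for $G$} if one of the following holds.
\begin{enumerate}[(a)]
\item There are an open neighborhood $V$ of $A$ and a retraction $\rho\colon V\to A$ which, as a map to $L$, is homotopic to the inclusion.
\item The space $L$ is finite-dimensional and $G$ has the extension property.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma_extension}
Let $(L,A)$ be good for $G$ and let $Q$ be a bundle over $L$. Let $\sigma$ be a continuous section of $Q$ over a relatively open set $O\subseteq A$, and let $C\subseteq O$ be compact. Then there are an open set $W\supseteq C$ in $L$ with $W\cap A\subseteq O$ and a continuous section over $W$ that agrees with $\sigma$ on $W\cap A$.
\end{lemma}
\begin{proof}
In case (a), homotopy invariance gives an isomorphism $\rho^*(Q|_A)\to Q|_V$. Over $A$ it is an automorphism of $Q|_A$. After composing with the pullback of the inverse of this automorphism, we may assume that it is the identity over $A$. The image of $\rho^*\sigma$ is the required section over $W=\rho^{-1}(O)$.

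In case (b), let $Z_0\subseteq O$ be a compact neighborhood of $C$ in $A$. Choose compact sets $D_1,\dots,D_m$ whose interiors cover $L$ and over which $Q$ is trivial. Suppose that $\sigma|_{Z_0}$ has been extended to a compact set $Z_{j-1}$. The extension property lets us extend it from $Z_{j-1}\cap D_j$ to a compact neighborhood $Z_j'$ of this set in $D_j$. We obtain a continuous section over $Z_j=Z_{j-1}\cup Z_j'$. The last set $Z_m$ is a neighborhood of $Z_0$ in $L$. Take for $W$ its interior minus the closure of $A\setminus Z_0$.
\end{proof}

\begin{lemma}[Patching]\label{lemma_patching}
Let $\ell\colon L\to Y$ be a continuous map of compact metric spaces, let $B\subseteq Y$ be closed, and put $A=\ell^{-1}(B)$. Assume that $\ell$ maps $L\setminus A$ bijectively onto $Y\setminus B$ and that $(L,A)$ is good for $G$. Let $P$ and $Q$ be bundles over $B$ and $L$, and let $\theta\colon\ell^*P\to Q|_A$ be an isomorphism. Then there are a bundle $E$ over $Y$ with $E|_B=P$ and an isomorphism $\ell^*E\to Q$ that extends $\theta$.
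\end{lemma}
\begin{proof}
As a $G$-set over $Y$ let $E=P\sqcup Q|_{L\setminus A}$. Then $\theta$ identifies $\ell^*E$ with $Q$ as a set. Call a section of $E$ over an open set $U\subseteq Y$ \emph{regular} if it induces continuous sections of $P$ over $U\cap B$ and of $Q$ over $\ell^{-1}(U)$. The map $\ell^{-1}(U)\sqcup(U\cap B)\to U$ is a closed surjection, so two regular sections over $U$ differ by a continuous function $U\to G$.

Suppose that regular sections exist near every point. Then they define a bundle structure on $E$. The two identifications in the statement are equivariant and send regular sections to continuous ones, so they are isomorphisms.

Regular sections exist near points outside $B$, since $\ell$ is a homeomorphism over $Y\setminus B$. For $y\in B$ choose a section $\sigma$ of $P$ over a relatively open neighborhood $O'$ of $y$. Apply Lemma \ref{lemma_extension} to $\theta(\ell^*\sigma)$, with $O=\ell^{-1}(O')$ and $C=\ell^{-1}(y)$. This gives a section of $Q$ over an open set $W\supseteq\ell^{-1}(y)$. Since $\ell$ is closed, $y$ has an open neighborhood $U$ with $\ell^{-1}(U)\subseteq W$ and $U\cap B\subseteq O'$. The two sections together form a regular section over $U$.
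\end{proof}

\section{Transport functions and principal bundles}\label{sec_transport}

Throughout this section we fix a gradient-like system and a topological group $G$.

\begin{definition}
A \emph{flow connection} on a bundle $E$ over $M$ is an isomorphism $T\colon\ev_+^*E\to\ev_-^*E$ of bundles over $\mathcal{P}$ such that $T_{\gamma\circ\delta}=T_\delta T_\gamma$.

A \emph{transport system} is a bundle $P$ over $K$ with an isomorphism $\Phi\colon\ev_+^*P\to\ev_-^*P$ over $\mor(\Mf)$ such that $\Phi_{u\circ v}=\Phi_v\Phi_u$.

The \emph{holonomy} of $(E,T)$ is the transport system obtained by restriction. In both cases, morphisms are isomorphisms of bundles that commute with transport.
\end{definition}

Transport along a constant path is an idempotent bijection, hence the identity. Suppose that $K$ is finite and choose points $e_x\in P_x$. The formula
$$\Phi_u(e_x)=\Phi(u)\cdot e_y\qquad\text{for }u\in\Lb(x,y)$$
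identifies transport systems on $P$ with transport functions. Replacing $e_x$ by $r_xe_x$ replaces $\Phi$ by $r\cdot\Phi$.

\subsection{From principal bundles to transport functions}

A flow connection over $f^{-1}(J)$, for a closed interval $J$, is defined in the same way using only flow paths in $f^{-1}(J)$. We need two constructions.

\emph{Gluing.} Flow connections on $E$ above and below a height $c$ combine to a flow connection: cut each path that meets height $c$ at that height. The result is continuous on each of the three closed sets of paths that stay above, stay below, or meet height $c$. Hence it is continuous.

\emph{Slabs.} Let $E$ be a bundle over $S_i=f^{-1}([c_{i-1},c_i])$ and let $Q$ be a bundle over $L_i$. Suppose we are given an isomorphism $\lambda\colon Q\times[c_{i-1},c_i]\to\ell_i^*E$. Each non-constant flow path in $S_i$ has the form $\gamma=\ell_i(p,\cdot)|_{[b,a]}$ for a unique $p\in L_i$. Put
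\begin{equation}\label{eq_slab}
T_\gamma\,\lambda(v,a)=\lambda(v,b)\qquad\text{for }v\in Q_p,
\end{equation}
and let $T$ be the identity on constant paths. Two composable non-constant paths in $S_i$ have the same $p$, so $T$ is multiplicative. The compact space $\{(p,b,a)\mid b\leq a\}\sqcup S_i$ surjects onto the space of flow paths in $S_i$, and the pullback of $T$ is continuous. By Lemma \ref{lemma_descent}, $T$ is a flow connection over $S_i$.

\begin{prop}\label{prop_connections}\leavevmode
\begin{enumerate}
\item Every bundle over $M$ has a flow connection.
\item If $E$ is a bundle over $M\times\Delta^k$, then every flow connection over $M\times\partial\Delta^k$ extends to $M\times\Delta^k$.
\end{enumerate}
\end{prop}
\begin{proof}
By homotopy invariance an isomorphism $\lambda$ as above exists for every $i$. Gluing the resulting flow connections proves (1).

For (2), let $T^0$ be any flow connection on $E$ and let $C$ be a closed collar of $\partial\Delta^k$. By homotopy invariance $E|_{M\times C}$ is the pullback of $E|_{M\times\partial\Delta^k}$. So the given connection extends to a flow connection $T^1$ over $M\times C$. Choose a continuous function $h\colon\Delta^k\to[c_0,c_N]$ that equals $c_N$ on $\partial\Delta^k$ and equals $c_0$ near the closure of $\Delta^k\setminus C$.

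For $y\in C$, transport along $(\gamma,y)$ with $T^0$ above height $h(y)$ and with $T^1$ below it. This rule is multiplicative. It is continuous, because a path with domain $[b,a]$ is cut at the median of $b$, $h(y)$ and $a$. It agrees with $T^1$ over $\partial\Delta^k$, and with $T^0$ wherever $h=c_0$. We extend it by $T^0$ outside $C$.
\end{proof}

\subsection{From transport functions to principal bundles}

\begin{definition}
The system is \emph{admissible for $G$} if all pairs $(L_i,A_i)$ are good for $G$.
\end{definition}

Admissibility is preserved by taking the product with a compact polyhedron.

\begin{example}\label{ex_admissible}
Let $f$ be a Morse or Morse--Bott function on a closed manifold with any metric. By the unstable manifold theorem (see \cite{AB95} for the Morse--Bott case), $A_i$ is a compact smooth submanifold of $L_i$. It is the disjoint union of the unstable spheres, or sphere bundles, of the critical components at height $c_i$. A tubular neighborhood shows that the system is admissible for \emph{every} group.

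If $G$ has the extension property, then every system on a finite-dimensional space is admissible for $G$. By Lemma \ref{lemma_examples} this includes functions with isolated critical points and real-analytic gradient flows.
\end{example}

\begin{theorem}\label{thm_reconstruction}
Holonomy is a fully faithful functor from bundles with flow connection to transport systems. If the system is admissible for $G$, it is an equivalence of categories.
\end{theorem}
\begin{proof}
Let $\psi\colon E|_K\to E'|_K$ be an isomorphism between the holonomies of $(E,T)$ and $(E',T')$. Let $\mathcal{D}\subseteq\mathcal{P}$ be the compact set of flow paths that end in $K$. For $\gamma\in\mathcal{D}$ starting at $p$ put
$$\psi_\gamma=(T'_\gamma)^{-1}\,\psi\,T_\gamma\colon E_p\to E'_p .$$
We have $\gamma=\gamma_p\circ u$, where $\gamma_p$ is the closure of the forward orbit of $p$ and $u\in\mor(\Mf)$. Since $\psi$ commutes with transport along $u$, we get $\psi_\gamma=\psi_{\gamma_p}$. Thus $\psi_\gamma$ depends only on $p$. By Lemma \ref{lemma_descent}, applied to $\ev_+\colon\mathcal{D}\to M$, these maps form an isomorphism $E\to E'$.

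This isomorphism extends $\psi$. It commutes with transport along any flow path $\delta$, as one sees by taking $\gamma=\delta\circ\gamma_{\ev_-(\delta)}$. The defining formula shows that it is the only such extension. So holonomy is fully faithful.

Now assume admissibility and let $(P,\Phi)$ be a transport system. Put $M_i=f^{-1}([c_0,c_i])$. By induction on $i$ we construct a bundle $E$ over $M_i$ with a flow connection $T$ such that
\begin{equation}\label{eq_induction}
E=P\ \text{ over }K\cap M_i,\qquad T_u=\Phi_u\ \text{ for all morphisms $u$ contained in }M_i .
\end{equation}
Since $M_0\subseteq K$, we can start with $E=P|_{M_0}$. Suppose that $(E,T)$ is given over $M_{i-1}$. Let $Q$ be the pullback of $E$ along $\ell_i(\cdot,c_{i-1})\colon L_i\to M_{i-1}$.

\emph{The gluing map.} Let $\mathcal{U}$ be the compact space of morphisms that start at height $c_i$ and end at height at most $c_{i-1}$. The map $u\mapsto p=u(a_i)$ is a continuous surjection $\mathcal{U}\to A_i$. Write $u'$ for the part of $u$ below height $c_{i-1}$ and define
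$$\theta_u=T_{u'}^{-1}\,\Phi_u\colon P_{\ell_i(p,c_i)}\to Q_p .$$
This depends continuously on $u$. We claim that it depends only on $p$.

Let $v\in\mathcal{U}$ be the closure of the orbit of $p$. Then $u=v\circ w$ for a morphism $w$ contained in $M_{i-1}$, and $u'=v'\circ w$. Since $T_w=\Phi_w$ by \eqref{eq_induction}, we find
$$\theta_u=T_{v'}^{-1}\,T_w^{-1}\,\Phi_w\,\Phi_v=\theta_v .$$
This proves the claim. By Lemma \ref{lemma_descent} we obtain an isomorphism $\theta\colon\ell_i(\cdot,c_i)^*P\to Q|_{A_i}$ of bundles over $A_i$.

\emph{Crossing the critical level.} Consider $\ell_i\colon L_i\times[c_{i-1},c_i]\to M_i$ and the closed set
$$B=M_{i-1}\sqcup\big(K\cap f^{-1}(c_i)\big).$$
Its preimage is $A=(L_i\times\{c_{i-1}\})\sqcup(A_i\times\{c_i\})$, and $\ell_i$ maps the complement of $A$ bijectively onto $M_i\setminus B$. The pair $(L_i\times[c_{i-1},c_i],A)$ is good because $(L_i,A_i)$ is.

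Over $B$ take the bundle given by $E$ and $P$, and over $L_i\times[c_{i-1},c_i]$ take $Q\times[c_{i-1},c_i]$. Identify them by the identity over $L_i\times\{c_{i-1}\}$ and by $\theta$ over $A_i\times\{c_i\}$. Lemma \ref{lemma_patching} extends $E$ to $M_i$ and provides an isomorphism $\lambda\colon Q\times[c_{i-1},c_i]\to\ell_i^*E$. We extend $T$ by \eqref{eq_slab} and gluing.

For $u\in\mathcal{U}$, transport along the part of $u$ in $S_i$ is $\theta_u$ by construction. Hence $T_u=T_{u'}\theta_u=\Phi_u$. Every other morphism in $M_i$ is constant or lies in $M_{i-1}$. So \eqref{eq_induction} holds for $i$.
\end{proof}

In the admissible case we write $E_\Phi$ for the bundle that corresponds to $(P,\Phi)$.

\subsection{Equivalence of transport functions}

Two transport systems on $M$ are \emph{concordant} if they are isomorphic to the two ends of a transport system on $M\times[0,1]$.

\begin{theorem}\label{thm_classification}
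Let the system be admissible for $G$. Then $\Phi\mapsto E_\Phi$ induces a bijection from concordance classes of transport systems to isomorphism classes of bundles over $M$.

If $K$ is finite, two transport functions $\Phi$ and $\Psi$ are concordant if and only if $\Phi$ is isotopic to $r\cdot\Psi$ for some $r\in G^K$. If in addition $G$ is path-connected, this holds if and only if $\Phi$ and $\Psi$ are isotopic.
\end{theorem}
\begin{proof}
By Theorem \ref{thm_reconstruction} a concordance between $\Phi$ and $\Psi$ is the holonomy of a flow connection on a bundle over $M\times[0,1]$. By full faithfulness the two ends of this bundle are $E_\Phi$ and $E_\Psi$. They are isomorphic by homotopy invariance.

Conversely, if $E_\Phi\cong E_\Psi$, then $\Phi$ and $\Psi$ are isomorphic to the holonomies of two flow connections on one bundle $E$. Proposition \ref{prop_connections}(2) extends these to a flow connection on $E\times[0,1]$, whose holonomy is a concordance. Every bundle is of the form $E_\Phi$ by Proposition \ref{prop_connections}(1).

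If $K$ is finite, every bundle over $K\times[0,1]$ is trivial. So a concordance amounts to an isotopy from $r'\cdot\Phi$ to $r''\cdot\Psi$, and we may act on it by $(r')^{-1}$. Finally, a path from $r$ to the identity of $G^K$ gives an isotopy from $r\cdot\Psi$ to $\Psi$.
\end{proof}

\subsection{The space of transport functions}

Let $EG\to BG$ be Milnor's universal bundle \cite{Mil56b}, whose total space is contractible. For finite $K$ put $\mathrm{T}=\mathrm{T}(\Mf,G)$ and let $\mathrm{T}_h=((EG)^K\times\mathrm{T})/G^K$ be the homotopy quotient. It is a fiber bundle over $(BG)^K$ with fiber $\mathrm{T}$.

\begin{theorem}\label{thm_space}
Let $M$ be a closed manifold, let $K$ be finite and let the system be admissible for $G$. Then $\mathrm{T}_h$ is weakly equivalent to $\Map(M,BG)$, and $\mathrm{T}$ is weakly equivalent to $\Map((M,K),(BG,*))$.
\end{theorem}
\begin{proof}
Since $\mor(\Mf)$ is compact, the exponential law applies. It shows that a singular $k$-simplex of $\mathrm{T}_h$ is the same as a map $b\colon K\times\Delta^k\to BG$ together with a transport system on $b^*EG$ for $M\times\Delta^k$.

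Let $\mathcal{A}$ be the simplicial set whose $k$-simplices are maps $h\colon M\times\Delta^k\to BG$ together with a flow connection on $h^*EG$. Forgetting the connection and taking holonomy give maps
\begin{equation}\label{eq_zigzag}
\Sing\,\Map(M,BG)\longleftarrow\mathcal{A}\longrightarrow\Sing\,\mathrm{T}_h
\end{equation}
over $\Sing\,(BG)^K$. We claim that both are trivial Kan fibrations. For the left map this is Proposition \ref{prop_connections}(2).

For the right map, suppose we are given a $k$-simplex $(b,\Phi)$ of $\mathrm{T}_h$ and a pair $(h,T)$ over $M\times\partial\Delta^k$ that lifts its boundary. By Theorem \ref{thm_reconstruction}, $(b^*EG,\Phi)$ is the holonomy of a pair $(E,T')$ over $M\times\Delta^k$. By full faithfulness there is an isomorphism between $(E,T')$ and $(h^*EG,T)$ over $M\times\partial\Delta^k$ that is the identity over $K\times\partial\Delta^k$. We thus have an equivariant map to $EG$ from the part of $E$ over
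$$(M\times\partial\Delta^k)\cup(K\times\Delta^k).$$
Equivariant maps to $EG$ are sections of a fiber bundle with contractible fiber, and the displayed set is a subcomplex of $M\times\Delta^k$. So the map extends to all of $E$. The extension identifies $E$ with $H^*EG$ for a map $H$ that extends $h$ and $b$. Then $(H,T')$ is the required lift.

This proves the first assertion. Trivial Kan fibrations are stable under base change, so the second follows by taking fibers in \eqref{eq_zigzag} over the basepoint of $(BG)^K$.
\end{proof}

Together with Example \ref{ex_admissible} this completes the proof of Theorem A.

\section{The group generated by the flow category}\label{sec_group}

Let $f$ be a Morse function on a closed connected Riemannian manifold $M$. Consider the graph with vertex set $K=\Crit(f)$ whose edges are the non-constant morphisms. This graph is connected. Indeed, for each of its components the images of the morphisms between its vertices form a compact set, and these finitely many sets partition $M$.

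Fix a spanning tree $\mathcal{Y}$ and a vertex $x_0$. Call a transport function \emph{normalized} if it equals $e$ on the edges of $\mathcal{Y}$. For every transport function $\Phi$ there is a unique $n(\Phi)\in G^K$ such that $n(\Phi)_{x_0}=e$ and $n(\Phi)\cdot\Phi$ is normalized. Its entries are fixed words in the values of $\Phi$ on $\mathcal{Y}$, so they depend continuously on $\Phi$.

\begin{definition}
Take the group with generators $[u]$, for $u\in\mor(\Mf)$, and relations
$$[u\circ v]=[u][v],\qquad [u]=e\ \text{ for the edges $u$ of }\mathcal{Y}.$$
Give it the finest group topology for which $u\mapsto[u]$ is continuous. We define $\GG$ as its quotient by the closure of the identity, and we write $\Upsilon(u)\in\GG$ for the image of $[u]$.
\end{definition}

The group $\GG$ depends only on the topological category $\Mf$ and on $\mathcal{Y}$. By construction, every normalized transport function with values in a Hausdorff group $G$ equals $\alpha\circ\Upsilon$ for a unique continuous homomorphism $\alpha\colon\GG\to G$.

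Write $\alpha_*E$ for the extension of the structure group of a bundle $E$ along $\alpha$. A flow connection on $E$ with holonomy $\Phi$ induces one on $\alpha_*E$ with holonomy $\alpha\circ\Phi$.

We use the following theorem of Milnor \cite[Sections 3 and 5]{Mil56a}. Over a connected countable simplicial complex there is a principal bundle $\widetilde{E}$ with contractible total space and Hausdorff structure group $\widetilde{G}$, such that every principal $G$-bundle over the complex is isomorphic to $\beta_*\widetilde{E}$ for some continuous homomorphism $\beta\colon\widetilde{G}\to G$.

\begin{theorem}\label{thm_loop}
The total space of the principal $\GG$-bundle $E_\Upsilon\to M$ is contractible. Hence $B\GG\simeq M$ and $\GG\simeq\Omega M$.
\end{theorem}
\begin{proof}
The bundle $E=E_\Upsilon$ exists by Theorem \ref{thm_reconstruction}, since the flow is admissible for every group. Triangulate $M$ and let $\widetilde{E}$ be Milnor's bundle. Choose a flow connection on $\widetilde{E}$, and choose points over $K$ so that its holonomy is normalized. This holonomy equals $\alpha\circ\Upsilon$ for some $\alpha\colon\GG\to\widetilde{G}$. By full faithfulness $\alpha_*E\cong\widetilde{E}$. Milnor's theorem gives $\beta\colon\widetilde{G}\to\GG$ with $\beta_*\widetilde{E}\cong E$. Therefore $(\beta\alpha)_*E\cong E$.

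By Theorem \ref{thm_classification} there is an isotopy $\Phi_t$ from $\Upsilon$ to $r\cdot(\beta\alpha\Upsilon)$ for some $r\in\GG^K$. Replacing $\Phi_t$ by $n(\Phi_t)\cdot\Phi_t$, we may assume that all $\Phi_t$ are normalized. Since $\beta\alpha\Upsilon$ is normalized too, $r$ then takes equal values at the two ends of each edge of $\mathcal{Y}$. So $r$ is constant, and after conjugating $\beta$ we have $\Phi_1=\beta\alpha\Upsilon$.

The isotopy is a normalized transport function with values in the Hausdorff group $\Map([0,1],\GG)$. By the universal property it comes from a homotopy of homomorphisms $\eta_t\colon\GG\to\GG$ with $\eta_0=\mathrm{id}$ and $\eta_1=\beta\alpha$.

Applying $\eta_t$ to the transition functions of $E$ defines a bundle $E'$ over $M\times[0,1]$ that restricts to $(\eta_t)_*E$ over $M\times\{t\}$. There is a continuous map $j\colon E\times[0,1]\to E'$, given in local trivializations by $(g,p,t)\mapsto(\eta_t(g),p,t)$. Homotopy invariance gives a continuous map $\varrho\colon E'\to E$ that is the identity over $M\times\{0\}$. Then $\varrho\circ j$ is a homotopy from $\mathrm{id}_E$ to a composite
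$$E\to\alpha_*E\to\beta_*\alpha_*E\to E .$$
Since $\alpha_*E\cong\widetilde{E}$ is contractible, so is $E$. A numerable principal bundle with contractible total space is universal \cite[Theorem 7.5]{Dol63}. This gives $B\GG\simeq M$, and therefore $\GG\simeq\Omega M$.
\end{proof}

\begin{example}
For the height function on $\Sph^n$, the group $\GG$ is the free topological group on the pointed space $\Sph^{n-1}$, a well-known model for $\Omega\Sph^n$. For the flow on $\Sph^2\times\Sph^1$ constructed in \cite{CL26} we obtain $B\GG\simeq\Sph^2\times\Sph^1$, although $B\Mf$ does not have this weak homotopy type.
\end{example}

\section{Degenerate critical points}\label{sec_degenerate}

Theorem C(1) follows from Section \ref{sec_transport} and Example \ref{ex_admissible}. We now show that its hypothesis on $G$ cannot be omitted.

\subsection{Necessity of the extension property}

Let $L$ be a compact metric space and let $Z\subseteq L$ be closed and non-empty. Let $M(L,Z)$ be obtained from $L\times[-1,1]$ by collapsing $L\times\{1\}$, $Z\times\{0\}$ and $L\times\{-1\}$ to three points $n$, $x$ and $s$. If $L$ is finite-dimensional, then so is $M(L,Z)$ by the countable sum theorem.

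Let points $(p,t)$ move downwards with speed equal to their distance from the three collapsed sets. The speed is a Lipschitz function, so this defines a continuous flow. It descends to $M(L,Z)$ and has rest points $n,x,s$. With $f(p,t)=t$ we obtain a gradient-like system. Evaluation at heights $\pm\frac12$ gives homeomorphisms
$$\Lb(n,x)\cong Z,\qquad\Lb(x,s)\cong Z,\qquad\Lb(n,s)\cong\Delta_L\cup(Z\times Z)\subseteq L\times L,$$
where $\Delta_L$ is the diagonal. Composition is the inclusion of $Z\times Z$.

For a continuous map $g\colon Z\to G$ define $\Phi^g$ by
$$\Phi^g_{n,x}=g,\qquad\Phi^g_{x,s}=g^{-1},\qquad\Phi^g_{n,s}|_{\Delta_L}=e,\qquad\Phi^g_{n,s}(z,z')=g(z)g(z')^{-1}.$$
The last two formulas agree on the intersection of their closed domains, so $\Phi^g$ is a transport function.

\begin{lemma}\label{lemma_obstruction}
If a transport function $\Phi$ on $M(L,Z)$ is a holonomy, then $\Phi_{n,x}\colon Z\to G$ extends to a neighborhood of $Z$ in $L$.
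\end{lemma}
\begin{proof}
Let $\Phi$ be the holonomy of $(E,T)$ with respect to points $e_n,e_x,e_s$. Choose a local section $\sigma$ near $x$ with $\sigma(x)=e_x$. The flow path $\gamma_p(t)=[p,t]$, $t\in[0,1]$, depends continuously on $p\in L$. For $p$ near $Z$, the equation $T_{\gamma_p}(e_n)=\widetilde{g}(p)\cdot\sigma([p,0])$ defines a continuous extension $\widetilde{g}$.
\end{proof}

\begin{theorem}\label{thm_iff}
For a topological group $G$ the following are equivalent.
\begin{enumerate}
\item The group $G$ has the extension property.
\item On every finite-dimensional gradient-like system, every transport system is a holonomy.
\item On every finite-dimensional gradient-like system with three rest points, every transport function is a holonomy.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm_reconstruction} shows that (1) implies (2), and (2) contains (3). To deduce (1) from (3), apply Lemma \ref{lemma_obstruction} to the transport functions $\Phi^g$.
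\end{proof}

\subsection{A counterexample on the three-sphere}

The classification can fail even up to isotopy. Let $Z\subseteq\Sph^2$ be the pseudo-arc \cite{Bin48}. We only use that $Z$ is a continuum with more than one point that contains no arc and does not separate the sphere. Since it does not separate, $Z$ is the intersection of a sequence of smooth closed discs, each in the interior of the previous one.

\begin{lemma}\label{lemma_group}
There are a path-connected metrizable abelian group $G$ with $\pi_2(G)=0$ and a continuous map $g\colon Z\to G$ that is not null-homotopic.
\end{lemma}
\begin{proof}
Let $(h_k)$ be a dense sequence in $C(Z,\RR)$ and put $\delta_z=(h_k(z))_k\in\RR^{\mathbb{N}}$. The map $z\mapsto\delta_z$ is continuous, and the vectors $\delta_z$ are linearly independent. Let $H\subseteq\RR^{\mathbb{N}}$ be the subgroup that they generate.

We claim that every path in $H$ is constant. Take non-zero integers $m_1,\dots,m_k$ and disjoint sets $D_1,\dots,D_k\subseteq Z$ that are closures of members of a fixed countable base. The map
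$$D_1\times\dots\times D_k\to H,\qquad(z_1,\dots,z_k)\mapsto\textstyle\sum_jm_j\delta_{z_j}$$
is continuous and injective, hence a closed embedding. The countably many images of these maps, together with $\{0\}$, cover $H$. The image of a non-constant path in $H$ contains an arc, and by Baire's theorem a subarc lies in one of these images. Then $Z^k$ contains an arc, and hence so does $Z$. This contradiction proves the claim.

Let $V$ be the Banach space $\ell^1$ on the underlying set of $Z$, with unit vectors $v_z$. Let $\Gamma\subseteq H\times V$ be the subgroup generated by the elements $(\delta_z,v_z)$. The second coordinates of distinct elements of $\Gamma$ have distance at least $1$, so $\Gamma$ is closed and discrete. Hence $G=(H\times V)/\Gamma$ is metrizable and $H\times V\to G$ is a covering. Since $\Gamma$ projects onto $H$, the map $V\to G$ is surjective, so $G$ is path-connected. By the claim, $\pi_2(G)=\pi_2(H\times V)=0$.

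Put $g(z)=[\delta_z,0]$. A null-homotopy of $g$ would lift to a homotopy from $z\mapsto(\delta_z,0)$ to a map into a coset of $\Gamma$. The latter map is constant because $Z$ is connected. By the claim the $H$-coordinate does not change during the homotopy. So $\delta_z$ would be independent of $z$, which is false.
\end{proof}

\begin{theorem}\label{thm_counterexample}
There are a smooth function $F\colon\Sph^3\to\RR$ with exactly three critical points and a smooth vector field $\xi$, vanishing at these points and with $dF(\xi)<0$ elsewhere, with the following property. For the group $G$ of Lemma \ref{lemma_group} every principal $G$-bundle over $\Sph^3$ is trivial, but some transport function is not isotopic to any holonomy. In particular there are at least two isotopy classes of transport functions.
\end{theorem}
\begin{proof}
Consider $M=M(\Sph^2,Z)$. By Lemma \ref{lemma_obstruction}, if $\Phi$ is a holonomy, then $\Phi_{n,x}$ extends over a disc containing $Z$ and is therefore null-homotopic. So for $g$ as in Lemma \ref{lemma_group}, the transport function $\Phi^g$ is not isotopic to any holonomy. The constant transport function is a holonomy. Bundles over $\Sph^3$ are trivial because their clutching functions $\Sph^2\to G$ are null-homotopic.

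It remains to make the example smooth. We have $M=\Sph^3/Z$, where $Z$ lies in the equator and $t$ is the usual height function. The set $\Sph^3\setminus Z$ is a union of smooth closed balls, each in the interior of the next, so it is diffeomorphic to $\RR^3$. The space $M$ is its one-point compactification. Hence $M$ has a smooth structure, diffeomorphic to $\Sph^3$, that extends the given one on $M\setminus\{x\}$. Multiply the negative gradient of $t$ on $M\setminus\{x\}$ by a positive function that decays sufficiently fast at $x$. This gives a smooth vector field $\xi$ on $M$ with the same oriented orbits as the flow above.

For each $q\in M\setminus\{n,x,s\}$ there is a smooth function $F_q$ on $M$, constant near $x$, with $dF_q(\xi)\leq0$ everywhere and $dF_q(\xi)<0$ at $q$. If $q$ is off the equator, take a non-decreasing function of $t$ that is constant near $t=0$. If $q=(p_0,0)$ with $p_0\notin Z$, take $F_q(p,t)=\chi(t+b(p))$. Here $b\colon\Sph^2\to[0,\frac14]$ vanishes near $Z$ and has $b(p_0)=\frac14$. The function $\chi$ is non-decreasing, equals $0$ below $\frac18$ and $1$ above $\frac12$, and has $\chi'(\frac14)>0$.

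Countably many of the open sets $\{dF_q(\xi)<0\}$ cover $M\setminus\{n,x,s\}$. Let $F$ be a positive linear combination of the corresponding functions that converges in $C^\infty$. Then $dF(\xi)<0$ away from $n,x,s$. The function $F$ has extrema at $n$ and $s$, and its differential vanishes at $x$.

Finally, $F$ and $t$ define the same flow category. Indeed, a morphism is determined by its image, and by compactness the morphism spaces carry the topology of the Hausdorff distance between images.
\end{proof}

\begin{remark}
For real-analytic gradient flows we have proved the classification only for groups with the extension property. We do not know whether it holds there for all groups. This would follow if the unstable links of such flows always satisfied Definition \ref{def_good}(a).
\end{remark}

\section{DG Morse homology and associated bundles}\label{sec_dg}

We now take enhanced Morse data on a closed manifold $M$ in the sense of \cite[Section 2.2]{Ste26}. In particular the flow is Morse--Smale. We write $\Ch$ for normalized cubical chains over a commutative unital ring $R$.

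The data include fundamental chains $s_{x,y}\in\mathrm{C}_{|x|-|y|-1}(\Lb(x,y))$ with
$$\partial s_{x,y}=\sum_z(-1)^{|x|-|z|}s_{x,z}\times s_{z,y}.$$
Given a transport function $\Phi$, put $m_{x,y}=\Phi_*s_{x,y}\in\Ch(G)$. For a right DG module $\mathcal{F}_\bullet$ over $\Ch(G)$, the complex $\Ch(M;(\Phi,\mathcal{F}_\bullet))$ of \cite{Ste26} is $\mathcal{F}_\bullet\otimes R\langle\Crit(f)\rangle$ with differential
$$\partial(\alpha\otimes x)=\partial\alpha\otimes x+(-1)^{|\alpha|}\sum_y\alpha\cdot m_{x,y}\otimes y .$$

The compactified unstable manifold $\Wb(x)$ is the space of flow paths that start at $x$. It is a closed disc of dimension $|x|$, and the maps $\ev_-\colon\Wb(x)\to M$ are the characteristic maps of a CW structure \cite[Section 4.9]{AD14}. By \cite[Lemma 7.6]{BDHO25} there are fundamental chains $s_x$ of these discs with $\partial s_x=\sum_ys_{x,y}\times s_y$.

\emph{Compatible sections} for $\Phi$ in a bundle $E$ are continuous lifts $\phi_x\colon\Wb(x)\to E$ of $\ev_-$ such that
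\begin{equation}\label{eq_compatible}
\phi_x(u\circ\gamma)=\Phi(u)\cdot\phi_y(\gamma)\qquad\text{for }u\in\Lb(x,y),\ \gamma\in\Wb(y).
\end{equation}

\begin{theorem}\label{thm_associated}
Let $G$ be a topological group and let $\Phi$ be a transport function. Then $\Phi$ admits compatible sections in a bundle $E$ if and only if $E\cong E_\Phi$. For every right $G$-space $F$ there is a quasi-isomorphism
$$t_F\colon\Ch(M;(\Phi,\Ch(F)))\to\Ch(F\times_GE_\Phi).$$
\end{theorem}
\begin{proof}
Let $T$ be the flow connection on $E_\Phi$ that has holonomy $\Phi$ with respect to points $e_x$. As in the smooth case \cite[Section 6]{Ste26}, put $\phi_x(\gamma)=T_\gamma(e_x)$. Then
$$\phi_x(u\circ\gamma)=T_\gamma(\Phi(u)e_y)=\Phi(u)\phi_y(\gamma),$$
so these are compatible sections.

Suppose that $\phi'_x$ are compatible sections in $E$. Send $g\phi_x(\gamma)$ to $g\phi'_x(\gamma)$. Every $\gamma\in\Wb(x)$ that ends at a point $p$ is the composite of a morphism with the closure of the backward orbit of $p$. By \eqref{eq_compatible} the resulting map on the fiber over $p$ is therefore independent of $x$ and $\gamma$. Lemma \ref{lemma_descent}, applied to $\bigsqcup_x\Wb(x)\to M$, shows that we obtain an isomorphism $E_\Phi\to E$.

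The rest is the argument of \cite[Theorem 7.2]{BDHO25} and \cite[Theorem B]{Ste26}, which we recall. Put $m_x=(\phi_x)_*s_x$, so that $\partial m_x=\sum_ym_{x,y}\cdot m_y$. Let $\pi\colon F\times E_\Phi\to F\times_GE_\Phi$ be the projection. Then $t_F(\alpha\otimes x)=\pi_*(\alpha\times m_x)$ is a chain map. Filter its source by the Morse index, and its target by the preimages $Y_k$ of the skeleta of $M$. The sections $\phi_x$ trivialize the bundle over the cells, so
$$\mathrm{H}_\bullet(Y_k,Y_{k-1})\cong\bigoplus_{|x|=k}\mathrm{H}_\bullet\big(F\times\Wb(x),F\times\partial\Wb(x)\big).$$
On the homology of the filtration quotients, $t_F$ induces the cross products with the classes $[s_x]$. These are isomorphisms and the filtrations are finite, so $t_F$ is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{thm_invariance}
Let $M$ and $M'$ carry enhanced Morse data and transport functions $\Phi$ and $\Phi'$. Every continuous equivariant map $h\colon E_\Phi\to E_{\Phi'}$ induces chain maps
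$$h_\#\colon\Ch(M;(\Phi,\mathcal{F}_\bullet))\to\Ch(M';(\Phi',\mathcal{F}_\bullet)),$$
natural in $\mathcal{F}_\bullet$ and functorial in $h$ up to chain homotopy. If $h$ is an isomorphism, then $h_\#$ is a chain homotopy equivalence. For $\mathcal{F}_\bullet=\Ch(F)$, the map $h_\#$ corresponds in homology, under $t_F$, to the induced map of associated bundles.
\end{theorem}
\begin{proof}
Put $\Lambda=\Ch(G)$ and $N=\Ch(M;(\Phi,\Lambda))$, and define $N'$ in the same way. Then $N$ is a left DG module over $\Lambda$ and
$$\Ch(M;(\Phi,\mathcal{F}_\bullet))=\mathcal{F}_\bullet\otimes_\Lambda N .$$
Theorem \ref{thm_associated} with $F=G$ gives $\Lambda$-linear quasi-isomorphisms $t\colon N\to\Ch(E_\Phi)$ and $t'\colon N'\to\Ch(E_{\Phi'})$.

The index filtration of $N$ is finite, it splits over the underlying graded algebra, and its quotients are finite sums of shifts of $\Lambda$. By the five lemma $\mathrm{Hom}_\Lambda(N,-)$ preserves quasi-isomorphisms. Hence there is a $\Lambda$-linear chain map $h_\#\colon N\to N'$, unique up to $\Lambda$-linear homotopy, such that $t'h_\#$ and $h_*t$ are $\Lambda$-linearly homotopic. Uniqueness gives $(h'h)_\#\simeq h'_\#h_\#$ and $\mathrm{id}_\#\simeq\mathrm{id}$. So $h_\#$ is a homotopy equivalence when $h$ is an isomorphism.

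These maps and homotopies persist after tensoring with $\mathcal{F}_\bullet$. The last assertion holds because $t_F$ is the composite of $\mathrm{id}\otimes t$ with the natural map $\Ch(F)\otimes_\Lambda\Ch(E_\Phi)\to\Ch(F\times_GE_\Phi)$.
\end{proof}

Taking $M'=M$ shows that the complex is independent of the enhanced Morse data. By Theorem \ref{thm_classification} it is also invariant under isotopy, over any ring $R$. A continuous map $k\colon M\to M'$ is covered by the bundle map $k^*E_{\Phi'}\to E_{\Phi'}$, and $k^*E_{\Phi'}$ is of the form $E_\Phi$ by Proposition \ref{prop_connections}. So Theorem \ref{thm_invariance} provides direct maps in the base for all continuous maps. This completes the proof of Theorem D.

\end{document}
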